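\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\osc}{\operatorname{osc}}

\title{Universal Vanishing Time of Vacuum States and Uniqueness
for the One-Dimensional Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the compressible Navier--Stokes equations with viscosity $\rho^\al$, $\al>1/2$, and pressure $\rho^\ga$, $\ga\ge1$, on an interval or a circle. Li, Li and Xin proved that the vacuum states of an entropy weak solution vanish after a time which depends on the data.

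We show first that for $\ga>\al$ this time can be chosen independent of the data: every entropy weak solution of unit mass has density at least $1/2$ after a time $T_0(\al,\ga)$, and then converges to equilibrium exponentially with universal constants. Next, the threshold $\ga>\al$ is shown to be sharp. For initial entropy at most $E_0$, the worst-case time needed to reach this lower bound is of exact order $\log E_0$ if $\ga=\al$, and $E_0^{(\al-\ga)/(2\al)}$ if $\ga<\al$ (among solutions obeying the energy inequality, which is automatic for $\ga>\al/2$). Finally, if $\ga\ge2\al$ or $\ga=\al$, entropy weak solutions are unique for all time, whatever the vacuum set. Both the universal time and the uniqueness hold for the viscous shallow water equations.
\end{abstract}

\section{Introduction}

The one-dimensional barotropic Navier--Stokes equations with density-dependent viscosity are
\begin{equation}\label{ns}
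\rho_t+(\rho u)_x=0,\qquad
(\rho u)_t+(\rho u^2+\rho^\ga)_x-(\rho^\al u_x)_x=0 .
\end{equation}
The case $\al=1$, $\ga=2$ is the viscous shallow water system of Gerbeau and Perthame \cite{GP}.

For constant viscosity, vacuum does not form in finite time \cite{HS}. For degenerate viscosity and regular positive data, global strong solutions were obtained by Mellet and Vasseur \cite{MV} for $\al<1/2$. After work of Haspot and of Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP}, they were obtained by Burtea and Haspot \cite{BH} for $\al>1/2$, $\ga\ge\max\{1,\al\}$.

For data with vacuum, Li, Li and Xin \cite{LLX} used the entropy of Bresch and Desjardins \cite{BD} to construct global weak solutions when $\al>1/2$, $\ga>\al/2$ and the initial velocity has a moment of order greater than two. They discovered that every entropy weak solution becomes free of vacuum in finite time and then converges exponentially to equilibrium. The vanishing of vacuum was extended to the line by Jiu and Xin \cite{JX}, and to spherically symmetric flows by Huang, Meng and Zhang \cite{HMZ} and by Lei and Liang \cite{LL}. In these theorems the vanishing time depends on the data. We know of no earlier result which determines this dependence.

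Uniqueness before the vanishing time is left open in \cite{LLX}, except for a short time and for special regular data. Haspot \cite{Ha} proved weak--strong uniqueness for $\ga=\al$, assuming that one of the solutions has Lipschitz velocity and effective velocity. The blow-up theorem of \cite{LLX} shows that the velocity cannot stay Lipschitz when a vacuum closes.

This paper addresses both questions. We find the order of the time after which the density stays above $1/2$, for all $\al>1/2$ and $\ga\ge1$. For $\ga>\al$ it does not depend on the data at all. We also prove unconditional uniqueness for $\ga\ge2\al$ and for $\ga=\al$.

The starting point is that every entropy weak solution has a Lagrangian description in which the specific volume is a measure. The specific volume is a decreasing function of $\rho^\al$, and this monotonicity survives the opening and closing of vacuum intervals. For $\ga\ge2\al$ the main difficulty in the universal bound is that the Bresch--Desjardins entropy does not forget its initial value. We therefore apply their estimate to an auxiliary function which feels the same stress as the density but starts from zero (Lemma~\ref{key}). Uniqueness comes from a maximum principle for the twice time-integrated stress.

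Several tools are adapted from earlier work. Monotone rearrangements are used for pressureless flows in \cite{NS}, and our proof of the energy inequality follows the difference quotient method for monotone operators \cite{Br}. Lemma~\ref{ode} is a form of Zlotnik's lemma \cite{Zl}, and the Lyapunov functional for the final decay is of the kind used in \cite{SZ}. Lemma~\ref{AB} is an estimate of Aronson--B\'enilan type \cite{AB,BC}; for smooth solutions of \eqref{ns}, a maximum principle for the stress appears in \cite{CDNP}.

The results are stated in Section~\ref{main}. Section~\ref{lag} contains the Lagrangian description, the energy inequality and global existence. The vanishing time is bounded from above in Section~\ref{van} and from below in Section~\ref{opt}. Uniqueness is proved in Section~\ref{uni}.

\section{Main results}\label{main}

Throughout, $\al>1/2$ and $\ga\ge1$. We consider \eqref{ns} either on $\Om=(0,1)$ with the Dirichlet condition $\rho u=0$ at $x=0,1$, or on $\Om=\R/\mathbb Z$. The data $(\rho,\rho u)|_{t=0}=(\rho_0,m_0)$ satisfy $\rho_0\ge0$, $m_0=0$ a.e.\ on $\{\rho_0=0\}$, and
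\begin{equation}\label{data}
\int_\Om\rho_0\,dx=1,\qquad
E_0:=\int_\Om\Big(\frac{m_0^2}{\rho_0}+\big|(\rho_0^{\al-1/2})_x\big|^2\Big)dx<\infty .
\end{equation}
We set $u_s=0$ in the Dirichlet case and $u_s=\int_\Om m_0\,dx$ in the periodic case.

\begin{definition}[entropy weak solutions]\label{def}
A pair $(\rho,\sqrt\rho u)$, with $\rho\ge0$ and $\sqrt\rho u=0$ a.e.\ on $\{\rho=0\}$, is an entropy weak solution if the following holds for every $T>0$. We have $\rho\in L^\infty(0,T;L^1)$ and $\sqrt\rho u,\ (\rho^{\al-1/2})_x\in L^\infty(0,T;L^2)$. The distribution
\begin{equation}\label{Lam}
\Lambda:=\big(\rho^{\al-1/2}\sqrt\rho u\big)_x-\frac{2\al}{2\al-1}(\rho^{\al-1/2})_x\sqrt\rho u
\end{equation}
belongs to $L^2(\Om\times(0,T))$. Finally,
\begin{gather}
\int_\Om\rho_0\psi(x,0)\,dx+\iint(\rho\psi_t+\rho u\psi_x)\,dxdt=0,\label{w1}\\
\int_\Om m_0\varphi(x,0)\,dx+\iint\big(\rho u\varphi_t+(\rho u^2+\rho^\ga-\Lambda)\varphi_x\big)\,dxdt=0\label{w2}
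\end{gather}
for all $\psi\in C_c^\infty(\overline\Om\times[0,T))$ and $\varphi\in C_c^\infty(\Om\times[0,T))$.
\end{definition}

This class contains the entropy weak solutions of \cite{LLX}, where a bound uniform in $T$ is also required. For such a solution, $\rho^{\al-1/2}$ is locally bounded in time with values in $H^1$. Hence $\rho$ is continuous on $\overline\Om\times[0,\infty)$, and $\rho u$ is weakly continuous in time with values in $L^2$. By \eqref{Lam} and the product rule,
\begin{equation}\label{ux}
u_x=\rho^{-\al}\Lambda\quad\text{in the open set }\{\rho>0\}.
\end{equation}
Let $\pi(\rho)=\rho^\ga/(\ga-1)$ if $\ga>1$ and $\pi(\rho)=\rho\log\rho$ if $\ga=1$, and put
\[
\cH=\int_\Om(\pi(\rho)-\pi(1))\,dx\ge0,\qquad
\cE=\frac12\int_\Om\rho(u-u_s)^2dx+\cH,\qquad
\cD=\int_{\{\rho>0\}}\rho^\al u_x^2\,dx .
\]
By the \emph{energy inequality} we mean
\begin{equation}\label{EI}
\cE(t)+\int_s^t\cD\,d\tau\le\cE(s)\quad\text{for $s=0$ and a.e.\ $s>0$, and all $t\ge s$.}
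\end{equation}

The first theorem provides the solutions to which the others apply.

\begin{theorem}[Existence and energy inequality]\label{T1}
For all data satisfying \eqref{data} there is an entropy weak solution which satisfies \eqref{EI}. If $\ga>\al/2$, then every entropy weak solution satisfies \eqref{EI}, for all $0\le s\le t$.
\end{theorem}

Neither the restriction $\ga>\al/2$ nor the higher moment assumed in \cite{LLX} is needed for existence. (For $\al=1$ such a moment condition can also be avoided by renormalization; see \cite{LV}.) Our main result is the following.

\begin{theorem}[Vanishing time of vacuum states]\label{T2}
There are constants $C,c>0$, depending only on $\al$ and $\ga$, with the following property. Let $(\rho,u)$ be any entropy weak solution; if $\ga\le\al/2$, assume also \eqref{EI}. Set
\begin{equation}\label{T0}
T_0=\begin{cases}
C,&\ga>\al,\\
C\log(2+E_0),&\ga=\al,\\
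C(1+E_0)^{\frac{\al-\ga}{2\al}},&\ga<\al .
\end{cases}
\end{equation}
Then for all $t\ge T_0$,
\begin{equation}\label{decay}
\tfrac12\le\rho(\cdot,t)\le\tfrac32,\qquad
\|\rho(t)-1\|_{L^\infty}+\|u(t)-u_s\|_{L^2}\le Ce^{-c(t-T_0)} .
\end{equation}
If $\ga>\al$ and $\delta=\min\{\ga/\al-1,\,2\al/\ga\}$, then also
\begin{equation}\label{univ}
\|\rho(t)\|_{L^\infty}^\al+\cE(t)^{1/2}\le C(1+t^{-1/\delta})\quad\text{for all }t>0 .
\end{equation}
\end{theorem}

To show that \eqref{T0} cannot be improved, fix an even function $f$ which is positive on $(-1,1)$ and zero elsewhere, with $\int f=1$ and $f^{\al-1/2}\in H^1(\R)$. For $0<\ell<1/4$ let
\begin{equation}\label{lump}
\rho_0(x)=\frac1\ell f\Big(\frac{x-1/2}{\ell}\Big),\qquad m_0=0\qquad(0\le x\le1).
\end{equation}
Then $E_0$ is a fixed multiple of $\ell^{-2\al}$.

\begin{theorem}[Optimality]\label{T3}
Let $\rho_-\in(0,1)$. There is $c>0$ such that, for all small $\ell$ and either boundary condition, every entropy weak solution with data \eqref{lump} satisfying \eqref{EI} has the following properties.
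\begin{enumerate}
\item[(i)] If $\ga=\al$, then $\rho(\cdot,t)=0$ outside $[\frac14,\frac34]$ for $0\le t\le c\log E_0$.
\item[(ii)] If $\ga<\al$, then $\min\rho(\cdot,t)<\rho_-$ for $0\le t\le cE_0^{(\al-\ga)/(2\al)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness]\label{T4}
If $\ga\ge2\al$ or $\ga=\al$, then for all data satisfying \eqref{data} there is exactly one entropy weak solution.
\end{theorem}

\begin{remark}
For the shallow water equations, every datum satisfying \eqref{data} thus generates exactly one entropy weak solution. Its dry regions disappear before an absolute time $T_0$, and $\|\rho(t)\|_{L^\infty}+\cE(t)^{1/2}\le C(1+t^{-1})$. The proofs also work with positive constants in front of the pressure and the viscosity; $C$ and $c$ then depend on these constants.
\end{remark}

\begin{remark}
Two questions are not settled here. We do not prove uniqueness for $\ga<2\al$, $\ga\ne\al$. Also, for $\ga<\al$ the optimality in Theorem~\ref{T3} concerns the time at which a fixed lower bound $\rho_-$ is restored. Mere positivity of the density may return earlier.
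\end{remark}

\section{Lagrangian structure and global existence}\label{lag}

\subsection{Weak solutions in Lagrangian coordinates}

We first reduce to the torus $\T=\R/L\mathbb Z$, $L\in\{1,2\}$, with
\[
\int_\T\rho\,dx=L,\qquad\int_\T\rho u\,dx=0 .
\]
In the periodic case we pass to the frame moving with speed $u_s$. In the Dirichlet case we extend $\rho,\Lambda$ evenly and $u$ oddly, and take $L=2$. Then \eqref{w1} holds on $\T$. In \eqref{w2} only the odd part of $\varphi$ contributes. It vanishes at $x=0,1$, so it can be cut off near these points with bounded $x$-derivative, and \eqref{w2} holds on $\T$. Near a boundary point where $\rho>0$, \eqref{ux} gives $u$ a trace, which is zero by \eqref{w1}. So \eqref{ux} holds on $\T$ too.

From now on all integrals in space are over $\T$. We use only \eqref{w1}--\eqref{ux} and the bounds in Definition~\ref{def}.

Define the continuous function $Y(x,t)$ by $Y_x=\rho$, $Y_t=-\rho u$, $Y(0,0)=0$, and let
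\[
X(y,t)=\inf\{x:Y(x,t)>y\},\qquad V(t)=X_y(\cdot,t).
\]
Then $X-y$ is periodic, $Y(X(y,t),t)=y$, and $\int F\rho\,dx=\int F(X)\,dy$. The measure $V(t)$ is the image of $dx$ under $Y(\cdot,t)$. It has mass $L$ and is weakly-$*$ continuous in $t$. We regard $\rho,u,\Lambda$ as functions of $(y,t)$ by composing with $X$. We write $\|\cdot\|$ for the norm of $L^2(\T,dy)$, and $\langle\cdot,\cdot\rangle$ for the pairing of a continuous function with a measure. Put
\begin{gather*}
k=\frac\ga\al,\qquad\te=\frac{\rho^\al}{\al},\qquad\te_*=\frac1\al,\qquad
P(\te)=(\al\te)^k=\rho^\ga,\qquad\beta(\te)=(\al\te)^{-1/\al}=\frac1\rho,\\
I(y,t)=\int_0^tP(\te(y,\tau))\,d\tau,\qquad\Theta=\te+I .
\end{gather*}
We abbreviate $P(\te(\cdot,t))$ to $P(t)$ or $P$.

\begin{lemma}\label{L1}
The function $\te$ is continuous, with $\te_y\in L^\infty(0,T;L^2)$ and $\te_t\in L^2(\T\times(0,T))$ for all $T$. For each $t$, $\te(\cdot,t)$ is positive a.e.\ and takes the value $\te_*$, and
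\begin{equation}\label{V}
V(t)=\beta(\te)\,dy+V^{\rm s}(t),\qquad V^{\rm s}(t)\ge0\text{ is carried by }\{\te(\cdot,t)=0\}.
\end{equation}
The velocity $u$ is weakly continuous in time with values in $L^2(dy)$, and
\begin{equation}\label{sys}
X_t=u,\qquad u(t)+\Theta_y(t)=w_0:=u(0)+\te_y(0)\quad\text{for all }t\ge0 .
\end{equation}
In the open set $\{\te>0\}$ we have $u_y=\beta(\te)_t=-\rho^{-1-\al}\te_t$, and $\cD=\int\rho^{-1-\al}\te_t^2\,dy$.
\end{lemma}

\begin{proof}
A level set of $Y(\cdot,t)$ is a point or an interval of vacuum, so $\rho$ is constant on it. If $(y_n,t_n)\to(y,t)$, every limit point of $X(y_n,t_n)$ lies in the level set $\{Y(\cdot,t)=y\}$. Hence $\te$ is continuous. The set $\{\te(\cdot,t)=0\}$ has measure $\int_{\{\rho=0\}}\rho\,dx=0$. Outside it $X_y=1/\rho$, which gives \eqref{V}. The value $\te_*$ is attained because $\rho$ has mean one in $x$.

Let $\phi\in C_c^\infty(\R)$ have primitive $\hat\phi$. By Fubini's theorem,
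\[
\int_\R(X(t)-X(s))\phi\,dy=-\int_\R\big(\hat\phi(Y(t))-\hat\phi(Y(s))\big)dx=\int_s^t\!\!\int_\R u\phi\,dyd\tau .
\]
So $X_t=u$ and $V_t=u_y$. In $\{\te>0\}$, \eqref{ux} gives $\beta(\te)_t=u_y=\rho^{-1-\al}\Lambda$, that is, $\te_t=-\Lambda$. There we also have $\te_y=\rho^{\al-2}\rho_x$, so that
\begin{equation}\label{H1}
\|\te_y\|^2=(\al-\tfrac12)^{-2}\int\big|(\rho^{\al-1/2})_x\big|^2dx .
\end{equation}
Letting $\ve\to0$ in $(\te-\ve)_+$ shows that these are the distributional derivatives of $\te$ on all of $\T\times(0,\infty)$.

Now take $\varphi=\chi(t)\phi(Y)$ in \eqref{w2}, with $\chi$ and $\phi$ smooth and $\phi$ periodic. This is allowed by mollification, since $\varphi_t\in L^\infty_tL^2_x$ and $\varphi_x=\chi\rho\phi'(Y)$ is continuous. The two terms containing $\rho^2u^2\phi'(Y)$ cancel, and we get
\[
\int(u(t)-u(0))\phi\,dy=\int_0^t\!\!\int(P+\te_t)\phi'\,dyd\tau .
\]
This holds for every $t$, since $\int\rho u\,\phi(Y)\,dx$ is continuous in $t$. It is the second equation in \eqref{sys}.
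\end{proof}

Next we need a virial identity. Let
\[
\Phi=\int\!\!\int_{\te_*}^{\te}(1-\beta(a))\,da\,dy,\qquad
\Psi=\int u\,(X-y)\,dy+\Phi,\qquad
S=\langle P,dy-V\rangle .
\]
In Eulerian variables $S=\int(\rho^\ga-1)(\rho-1)\,dx$. Since $\int u\,dy=0$ and $\osc(X-y)\le L$, one checks directly that
\begin{equation}\label{size}
|\Psi|\le C(1+\|u\|+\max\te),\qquad 0\le S+\cH\le C\int P\,dy ,
\end{equation}
with $C=C(\al,\ga)$.

\begin{lemma}\label{vir}
The function $\Psi$ is locally Lipschitz, and $\Psi'=\|u\|^2-S$.
\end{lemma}

\begin{proof}
Let $s,t\ge0$, in either order. Since $1-\beta$ is increasing and $\langle\te(t)-\te(s),V^{\rm s}(s)\rangle\ge0$,
\[
\Phi(t)-\Phi(s)\ge\langle\te(t)-\te(s),dy-V(s)\rangle .
\]
By \eqref{sys}, $\int(u(t)-u(s))(X(s)-y)\,dy=\langle\Theta(t)-\Theta(s),V(s)-dy\rangle$. Therefore
\[
\Psi(t)-\Psi(s)\ge\int_s^t\Big(\int u(t)u(\tau)\,dy+\langle P(\tau),V(s)-dy\rangle\Big)d\tau .
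\]
The right side is $O(|t-s|)$, so $\Psi$ is locally Lipschitz. Divide by $t-s$ and let $s\to t$ from each side, using the weak continuity of $u$ and $V$.
\end{proof}

\subsection{The energy inequality}

We prove the second assertion of Theorem~\ref{T1}. Let $k>1/2$, and fix $0\le s<T$. Constants in this subsection may depend on the solution and on $T$.

By \eqref{V}, the measure $V(t)-V(t')$ is nonnegative on $\{\te(t')>\te(t)\}$. Hence
\[
q(t,t'):=\langle\te(t')-\te(t),V(t)-V(t')\rangle=\int|\te(t')-\te(t)|\,d|V(t')-V(t)|\ge0 .
\]
From \eqref{sys},
\begin{equation}\label{mono}
\int(u(t')-u(t))(X(t')-X(t))\,dy+q(t,t')=\int_t^{t'}\langle P(\tau),V(t')-V(t)\rangle\,d\tau .
\end{equation}
Take $t=s$ and let $t'\downarrow s$. The right side is $o(t'-s)$. By the weak continuity of $u$, we obtain $\frac12\frac{d}{dt'}\|X(t')-X(s)\|^2\le(t'-s)\|u(s)\|^2+o(t'-s)$. Thus
\begin{equation}\label{start}
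\|X(s+h)-X(s)\|^2\le h^2\|u(s)\|^2+o(h^2).
\end{equation}

We have $\cH=\int e\,dy$, where $e=\int_1^\rho a^{\ga-2}da$ is a convex function of $1/\rho$ with derivative $-P$. Together with \eqref{V}, this gives $\langle P(\tau),V(\tau)-V(t)\rangle\le\cH(t)-\cH(\tau)$ for all $t,\tau$. Using this twice, we find for $t<\tau<t+h$ that
\[
\langle P(\tau),V(t+h)-V(t)\rangle\le\cH(t)-\cH(t+h)+\langle P(\tau)-P(t+h),V(t+h)-V(\tau)\rangle .
\]
Fix $j\in(1/2,1)$ with $j\le k$, and let $\lambda>0$. For $a,b$ in a bounded set,
\[
|P(a)-P(b)|\le C|a-b|^j\le\frac\lambda h|a-b|+C_\lambda h^{j/(1-j)},
\]
and $j/(1-j)>1$. So the last pairing is at most $\lambda h^{-1}q(\tau,t+h)+o(h)$, uniformly in $t$ and $\tau$.

Set $A(h)=\int_s^{T-h}q(t,t+h)\,dt$ and $A^*(h)=\sup_{h'\le h}A(h')<\infty$. Integrate \eqref{mono}, with $t'=t+h$, over $s<t<T-h$. By \eqref{start} and the continuity of $\cH$,
\[
\tfrac12\|X(T)-X(T-h)\|^2+A(h)\le h^2\big(\cE(s)-\cH(T)\big)+\lambda A^*(h)+o(h^2).
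\]
The choice $\lambda=1/2$ shows that $A^*(h)=O(h^2)$. Now divide by $h^2$, let $h\to0$, and then let $\lambda\to0$. Since $(X(T)-X(T-h))/h\rightharpoonup u(T)$, the first term contributes at least $\frac12\|u(T)\|^2$. By Fatou's lemma, the second contributes at least $\iint-\beta'(\te)\te_t^2=\int_s^T\cD$. This proves \eqref{EI}.\qed

\subsection{Global existence}

We prove the first assertion of Theorem~\ref{T1}, using the approximation of \cite[Section~3]{LLX}.

\emph{Step 1. Approximate solutions.} Choose smooth periodic data with $\rho_{0n}>0$ of mean one, $\rho_{0n}^{\al-1/2}\to\rho_0^{\al-1/2}$ in $H^1$, and $\sqrt{\rho_{0n}}u_{0n}\to m_0/\sqrt{\rho_0}$ in $L^2$. In the Dirichlet case, preserve the parities. Then choose $\ve_n\to0$ with $\ve_n\|(\rho_{0n}^{-1/4})_x\|_{L^2}\to0$, and replace the viscosity by $\mu_n=\rho^\al+\ve_n\rho^{1/4}$.

By \cite[Section~3, Steps~1--2]{LLX} (see also \cite{MV}), this problem has a unique global smooth solution with $\rho_n>0$. It satisfies the energy equality, and by the Bresch--Desjardins entropy
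\[
\sup_t\int\big(\rho_nu_n^2+|(\rho_n^{\al-1/2})_x|^2\big)dx+\iint\mu_nu_{nx}^2\,dxdt\le C
\]
uniformly in $n$. This part of \cite{LLX} uses no relation between $\al$ and $\ga$.

\emph{Step 2. Compactness.} Along a subsequence, $\rho_n\to\rho$ locally uniformly, $\rho_nu_n\rightharpoonup\rho u$ in $L^2$ for each $t$, and $\mu_nu_{nx}\rightharpoonup\Lambda$ in $L^2_{x,t}$. On compact subsets of $\{\rho>0\}$, the Aubin--Lions lemma gives $u_n\to u$ in $L^2$, and \eqref{ux} holds. Set $\sqrt\rho u=0$ on $\{\rho=0\}$. Then $\rho_nu_n^2\rightharpoonup\rho u^2+\mathcal M$, where the measure $\mathcal M\ge0$ is supported in $\{\rho=0\}$. The limit satisfies \eqref{w1}, and it satisfies \eqref{w2} with the extra term $\int\varphi_x\,d\mathcal M$.

\emph{Step 3. The defect measure vanishes.} The extra term is zero for the test functions $\chi(t)\phi(Y)$, because their $x$-derivative contains the factor $\rho$. So Lemmas~\ref{L1} and~\ref{vir} hold for the limit.

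The smooth solutions satisfy $\Psi_n'=\int\rho_nu_n^2\,dx-S_n$, as one sees by multiplying the momentum equation by $x-Y_n$. Here
\[
\Psi_n=\int\rho_nu_n(x-Y_n)\,dx+\int\rho_n\int_1^{\rho_n}\frac{(a-1)\mu_n(a)}{a^2}\,da\,dx .
\]
Since $\Psi_n\to\Psi$ and $S_n\to S$ pointwise and boundedly, $\int\rho_nu_n^2\,dx\to\int\rho u^2\,dx$ in the sense of distributions in $t$. Hence $\mathcal M=0$, and $\sqrt{\rho_n}u_n\to\sqrt\rho u$ strongly in $L^2(\T\times(0,T))$.

We can now pass to the limit in \eqref{Lam} and \eqref{w2}. Along a further subsequence the energies converge at $s=0$ and at a.e.\ $s>0$, so \eqref{EI} follows by lower semicontinuity. In the Dirichlet case we restrict the solution to $(0,1)$.\qed

\section{Vanishing of vacuum states}\label{van}

In this section \eqref{EI} holds, and $C,c$ depend only on $\al$ and $\ga$.

\subsection{Oscillation of the density}

\begin{lemma}\label{ode}
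Let $d,g$ be continuous on $[s,t]$, with $|g|\le K$ and $d+g\in C^1$. Suppose that $(d+g)'\le-b\le0$ whenever $d\ge a$. Then
\[
d(t)\le2K+\max\{a,\ d(s)-b(t-s)\}.
\]
\end{lemma}

\begin{proof}
We may assume $d(t)>a$. Integrate from the last time at which $d=a$, or from $s$ if there is no such time.
\end{proof}

For two particles $y,y'$ in one period, put $d=\te(y,\cdot)-\te(y',\cdot)$ and $g=\int_{y'}^yu$. By \eqref{sys},
\begin{equation}\label{pair}
(d+g)'=-\big(P(\te(y,\cdot))-P(\te(y',\cdot))\big),\qquad|g|\le2\sqrt{\cE}.
\end{equation}
Lemma~\ref{ode} with $a=b=0$ gives, for $t\ge s$,
\begin{equation}\label{osc}
\|\te(t)-\te_*\|_{L^\infty}\le\osc\te(t)\le\osc\te(s)+4\sup_{\tau\ge s}\sqrt{\cE(\tau)} .
\end{equation}

We call the solution \emph{$R$-bounded after time $s$} if $\te\le R$ and $\cE\le R^2$ for all $t\ge s$. By \eqref{EI} and \eqref{osc}, it is $R_0$-bounded after time $0$ for some finite $R_0$. If $k\le1$, then \eqref{H1} and \eqref{size} show that we can take
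\begin{equation}\label{R0}
R_0\le C\sqrt{1+E_0}.
\end{equation}

\subsection{An estimate of the pressure}

An $R$-bounded solution has $P\le CR^k$. For $k<2$ this is small compared with the energy bound $R^2$. For $k\ge2$ we need the following lemma. It does not involve $\|\te_y\|$.

\begin{lemma}\label{key}
Let $k\ge2$, $R\ge1$ and $0<T\le1$. If the solution is $R$-bounded after time $s$, then
\[
\int_s^{s+T}\!\!\int P\,dydt\le CR+CT^{\frac1{k+1}}R^{\frac{2k}{k+1}} .
\]
\end{lemma}

\begin{proof}
We may take $s=0$, and we extend $P$ by zero to negative arguments. Double integrals are over $\T\times(0,T)$. Put $\kappa=1+1/\al<3$, so that $\rho^{1+\al}=(\al\te)^\kappa$. By \eqref{EI},
\begin{equation}\label{diss}
\iint\te^{-\kappa}\te_t^2+\iint\te^\kappa u_y^2\le CR^2,
\end{equation}
where $u_y$ denotes the derivative taken in $\{\te>0\}$.

\emph{Step 1. An auxiliary function.} For each $y$, solve
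\[
r_t=-Q,\qquad Q:=P(\te)-P(\te-r),\qquad r(y,0)=\te(y,0).
\]
Then $r$ is continuous, nonincreasing in $t$, and $0\le r\le R$. Moreover
\begin{equation}\label{Q}
c\min\{r,\te\}\te^{k-1}\le Q\le C\min\{r,\te\}\te^{k-1},\qquad\int_0^TQ\,dt\le R .
\end{equation}
Gr\"onwall's lemma, applied to difference quotients in $y$, gives $r\in L^\infty(0,T;H^1)$.

The function $z=\te-r\le\te$ satisfies $z+\int_0^tP(z)\,d\tau=\Theta-\te(0)$. So by \eqref{sys},
\[
u+z_y=u(0)-\int_0^tP(z)_y\,d\tau .
\]
Differentiating $\frac12\|u+z_y\|^2$ in time, we obtain
\begin{equation}\label{bd}
\iint P'(z)z_y^2\le\tfrac12\|u(0)\|^2-\iint P(z)_y\,u .
\end{equation}

Since $2k>\kappa$, the function $P(\te)u_y$ is integrable by \eqref{diss}. The function $(P(z)-\ve)_+$ is supported in a compact subset of $\{\te>0\}$. Integrating by parts with this truncation and letting $\ve\to0$, we get
\[
-\iint P(z)_y\,u=\iint P(\te)u_y-\iint Qu_y .
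\]
In $\{\te>0\}$ we have $P(\te)u_y=-e_t$, with $e=(\rho^{\ga-1}-1)/(\ga-1)$. By the same kind of truncation, the first integral on the right equals $\cH(0)-\cH(T)\le R^2$. Young's inequality and \eqref{diss} now give
\begin{equation}\label{bd2}
\iint P'(z)z_y^2\le CR^2+C\iint Q^2\te^{-\kappa}.
\end{equation}

\emph{Step 2. The last integral is at most $CR^2$.} Let $\nu=k-1-\kappa$.

Suppose $\nu\le0$. Where $\te\le1$ we have $Q^2\te^{-\kappa}\le C\te^{2k-\kappa}\le C$. Where $\te>1$ we have $Q\te^{-\kappa}\le Cr\te^\nu\le CR$. The claim follows from \eqref{Q}.

Suppose $\nu>0$, and let $M=\max\{\te,r\}$. Then $Q^2\te^{-\kappa}\le CrQM^\nu$. For a.e.\ $y$, the function $M(y,\cdot)$ is positive and absolutely continuous. Since $r_t\le0$,
\[
(r^2M^\nu)_t+2rQM^\nu\le\nu r^2\te^{\nu-1}|\te_t|\,\mathbf 1_{\{\te>r\}} .
\]
On $\{\te>r\}$, \eqref{Q} gives $r^4\te^{2\nu-2+\kappa}\le r^2\te^{\nu+k-1}\le CrQM^\nu$. By Young's inequality, the right side above is therefore at most $rQM^\nu+C\te^{-\kappa}\te_t^2$. Hence
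\[
\iint rQM^\nu\le\int\te(y,0)^{\nu+2}dy+CR^2 .
\]
Finally $\nu+2=(\ga-1)/\al$, so the integral on the right is a constant times $\int\rho(x,0)^\ga dx\le CR^2$.

\emph{Step 3. Conclusion.} As $\min_yz\le\te_*$, we have $\max_yz_+^{k+1}\le C+C\int P'(z)z_y^2\,dy$. By \eqref{bd2} and Step 2, $\int_0^T\max_yz_+^{k+1}dt\le CR^2$. Now write $P(\te)=P(z)+Q$, and use H\"older's inequality for $P(z)$ and \eqref{Q} for $Q$.
\end{proof}

\subsection{Reduction to a universal bound}

Let $\delta=\min\{k-1,2/k\}$. It has the sign of $\ga-\al$.

\begin{lemma}\label{half}
There is $R_*=R_*(\al,\ga)\ge1$ with the following property. If $R\ge R_*$ and the solution is $R$-bounded after time $s$, then it is $R/2$-bounded after time $s+CR^{-\delta}$.
\end{lemma}

\begin{proof}
By \eqref{EI}, Lemma~\ref{vir} and \eqref{size}, for $t\ge s+T$,
\begin{equation}\label{avg}
\cE(t)\le\frac1T\int_s^{s+T}\cE\,d\tau\le\frac CT\Big(R+\int_s^{s+T}\!\!\int P\,dyd\tau\Big).
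\end{equation}
If $k<2$, take $T=A/R$. The right side is then at most $CR^2/A+CR^k$. If $k\ge2$, take $T=AR^{-2/k}$, which is at most $1$ for large $R$. By Lemma~\ref{key}, the right side is then at most
\[
CA^{-1}R^{1+2/k}+CA^{-k/(k+1)}R^2 .
\]
In both cases, choosing first $A$ and then $R_*$ large, we get $\cE\le(R/32)^2$ after time $s+T$, and $T\le CR^{-\delta}$.

After this time $|g|\le R/16$ in \eqref{pair}. Since $0\le\te\le R$ and $P$ is homogeneous and strictly increasing, $(d+g)'\le-cR^k$ whenever $d\ge R/8$. By Lemma~\ref{ode}, $d\le R/4$ after a further time $R^{1-k}/c\le CR^{-\delta}$. This holds for all $y,y'$, so $\te\le\te_*+R/4\le R/2$ if $R_*$ is large.
\end{proof}

Put $R_j=2^jR_*$ for $j\ge1$, and let $J\ge1$ be the least integer with $R_J\ge R_0$. Iterating the lemma, the solution is $2^jR_*$-bounded after time $C\sum_{j<i\le J}R_i^{-\delta}$, for every $j\ge0$. If $\delta>0$, this time is at most $C2^{-j\delta}$, whatever $J$ is. This proves \eqref{univ}. If $\delta\le0$, we use \eqref{R0}: for $j=0$ the time is at most $CJ\le C\log(2+E_0)$ when $k=1$, and at most $CR_J^{1-k}\le C(1+E_0)^{(1-k)/2}$ when $k<1$. In all cases,
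\begin{equation}\label{absorb}
\text{the solution is $R_*$-bounded after a time of the form \eqref{T0}.}
\end{equation}

\subsection{Lower bound of the density and exponential decay}

\begin{lemma}\label{relax}
For each $\ve>0$ there is $T_\ve=T_\ve(\al,\ga)$ with the following property. If the solution is $R_*$-bounded after time $s$, then $\|\te(t)-\te_*\|_{L^\infty}+\sqrt{\cE(t)}\le\ve$ for all $t\ge s+T_\ve$.
\end{lemma}

\begin{proof}
By \eqref{EI}, $\int_s^\infty\|\te_t\|^2dt\le C$. So for each integer $n\ge1$ there is an interval $J_n=[s_n,s_n+n]\subset[s,s+Cn^3]$ with $\int_{J_n}\|\te_t\|^2dt\le n^{-2}$. Below, $o(1)$ denotes a quantity which tends to zero as $n\to\infty$, uniformly over all solutions considered.

For $t,t'\in J_n$ we have $\|\te(t)-\te(t')\|\le n^{-1/2}$. As $P$ is H\"older continuous on $[0,R_*]$, also $\|P(t)-P(t')\|=o(1)$. By \eqref{pair}, $\osc_y\frac1n\int_{J_n}P\,dt\le C/n$. Hence there is a constant $\bar\te\in[0,R_*]$ with
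\[
\sup_{t\in J_n}\|P(t)-P(\bar\te)\|=o(1).
\]

Fix a small $\eta>0$. Choose $b=b(\eta)>0$ such that $P(a)-P(a')\ge b$ whenever $a,a'\in[0,R_*]$ and $a-a'\ge\eta$. Let $\tau=\max\{R_*/b,\eta^{-2}\}$. For $s_n\le t\le s_n+2\tau$, consider
\[
G(y,t)=P(\bar\te)(t-s_n)-\Theta(y,t)+\Theta(y,s_n).
\]
Then $\|G(t)\|=o(1)$ and $\|G_y(t)\|=\|u(t)-u(s_n)\|\le C$. By interpolation we can fix $n=n(\eta)\ge2\tau$ such that $|G|\le\eta$ everywhere.

For every $y$ we have $(\te+G)_t=P(\bar\te)-P(\te)$. Lemma~\ref{ode}, applied to $d=\pm(\te-\bar\te)$ and $g=\pm G$, gives $|\te-\bar\te|\le3\eta$ for $s_n+\tau\le t\le s_n+2\tau$. On this interval, therefore, $|\te-\te_*|\le\osc\te\le6\eta$ and $S+\cH\le C\eta^2$. By Lemma~\ref{vir} and \eqref{EI},
\[
\cE(t)\le C/\tau+C\eta^2\le C\eta^2\quad\text{for }t\ge s_n+2\tau .
\]
Then \eqref{osc} gives $\|\te(t)-\te_*\|_{L^\infty}\le C\eta$ for the same $t$. Take $\eta$ small in terms of $\ve$.
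\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{absorb} and Lemma~\ref{relax}, we have $\frac12\le\rho\le\frac32$ and $\cE\le1$ after a time $T_0$ of the form \eqref{T0}. For $t\ge T_0$, each of $\cH$, $S$ and $\Phi$ is comparable to $\|\rho-1\|^2$. Poincar\'e's inequality gives $\cD\ge c\|u\|^2$ and $|\Psi|\le C\cE$.

For a small fixed $\ve>0$, the functional $\mathcal L=\cE+\ve\Psi$ is thus comparable to $\cE$. By \eqref{EI} and Lemma~\ref{vir},
\[
\mathcal L(t)+c\int_s^t\mathcal L\,d\tau\le\mathcal L(s)\quad\text{for a.e.\ }s\ge T_0\text{ and all }t\ge s .
\]
It follows that $\int_s^\infty\mathcal L$ decays exponentially, and hence $\cE(t)\le Ce^{-c(t-T_0)}$. Finally, \eqref{pair} now reads $(d+g)'=-b(t)(d+g)+b(t)g$, with $c\le b\le C$ and $|g|\le2\sqrt\cE$. So $\osc\te$ decays exponentially too, and \eqref{decay} follows.
\end{proof}

\section{Persistence of vacuum and low density}\label{opt}

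We prove Theorem~\ref{T3}. Constants may now depend on $f$ and $\rho_-$. For the data \eqref{lump},
\[
u(0)=0,\qquad\te(y,0)=\ell^{-\al}\phi(y),\qquad X(y,0)=A(y)+\ell B(y).
\]
Here $A(y)=\lfloor y\rfloor+\frac12$, and the functions $\phi,B$ are $1$-periodic and independent of $\ell$. We have $|B|\le1$, and $\phi$ is continuous and vanishes exactly at the integers.

\subsection{The case $\ga=\al$}

Here $P=\al\te$. As long as $2\ell e^t\le1$, we compare the solution with the free expansion
\[
\bar X=A+\ell e^tB,\qquad\bar\te=e^{-\al t}\te(\cdot,0),
\]
for which $\bar X_y$ and $\bar\te$ satisfy \eqref{V}. By \eqref{sys}, $w=u+\te_y$ solves $w_t=-\al(w-X_t)$, with $w(0)=\te_y(0)$. Hence
\[
w-\bar\te_y=\al(X(t)-X(0))-\al^2\int_0^te^{-\al(t-\tau)}(X(\tau)-X(0))\,d\tau .
\]
The periodic function $D=X-\bar X$ therefore satisfies $D(0)=0$ and
\[
D_t+(\te-\bar\te)_y=F,\qquad
\|F(t)\|_{L^\infty}\le2\al\sup_{\tau\le t}\|D(\tau)\|_{L^\infty}+(2\al+1)\ell e^t .
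\]
By \eqref{V}, $D(\cdot,t)$ is nonincreasing on each component of $\{\te>\bar\te\}$ and nondecreasing on each component of $\{\te<\bar\te\}$. So for every integer $n\ge1$,
\[
\int(\te-\bar\te)_yD^{2n-1}dy=-\int(\te-\bar\te)\,d(D^{2n-1})\ge0 .
\]
Multiplying the equation by $D^{2n-1}$ and letting $n\to\infty$ gives $\|D(t)\|_{L^\infty}\le\int_0^t\|F\|_{L^\infty}d\tau$. By Gr\"onwall's lemma, $|X-A|\le C\ell e^{Ct}$. This is at most $1/4$ if $\ell$ is small and $t\le c\log(1/\ell)$. All the mass then lies in $[\frac14,\frac34]+\mathbb Z$, which proves (i).

\subsection{The case $\ga<\al$}

Put $M=\ell^{-\al}$. By \eqref{EI} and \eqref{size}, $\cE(t)\le\cH(0)\le CM^k\le CM$. Then \eqref{osc} gives $\te\le CM$, and so $I\le CtM^k$. Integrating \eqref{sys} from $0$ to $y$, and using $\Theta(0,t)\ge0$, we get
\[
\te(y,t)\ge M\phi(y)-C\sqrt M-CtM^k .
\]
Thus, for large $M$ and $t\le cM^{1-k}$, we have $\te\ge cM$ wherever $\operatorname{dist}(y,\mathbb Z)\ge\rho_-/8$. These particles occupy a set of length at most $CM^{-1/\al}\le L/2$. The remaining set has length at least $L/2$ and contains the mass $L\rho_-/4$. Hence $\min\rho\le\rho_-/2$. Since $M^2$ is a fixed multiple of $E_0$, this proves (ii).\qed

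\section{Uniqueness of entropy weak solutions}\label{uni}

In this section constants may depend on the solutions. Let $Z=\int_0^t\Theta\,d\tau$. Both $Z$ and $Z_t$ are continuous, and \eqref{sys} gives
\begin{equation}\label{Z}
Z_y(t)=tw_0+X(0)-X(t),\qquad Z_{yy}(t)=tw_{0y}+V(0)-V(t).
\end{equation}
We use two elementary facts.
\begin{enumerate}
\item[(a)] A continuous function whose second derivative is a measure bounded below by $c\,dy$ near a point, with $c>0$, has no maximum at that point.
\item[(b)] Let $F$ and $F_t$ be continuous on $\T\times[0,T]$, with $F(\cdot,0)=0$. If $F_t(y,t)\le K$ whenever $t>0$ and $y$ maximizes $F(\cdot,t)$, then $F\le Kt$. (Maximize $F-(K+\ve)t$.)
\end{enumerate}

\subsection{A one-sided bound for the time derivative}

\begin{lemma}\label{AB}
Let $k\ge1$. For every entropy weak solution there are $T,A>0$ such that $t\mapsto\te(y,t)+A\log t$ is nondecreasing on $(0,T]$ for every $y$.
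\end{lemma}

\begin{proof}
Let $R=\max_{\T\times[0,1]}\te$ and $B=P'(R)$, and choose $T\le1$ with $24BT\le1$. Call a function $\omega(\ve)=A\ve+\eta\ve^{1/4}$, with $A,\eta\ge0$, \emph{admissible} if
\[
\te(y,s)-\te(y,s')\le\omega\Big(\frac{s'-s}{s}\Big)\quad\text{for all $y$ and }0<s<s'\le T .
\]
The bounds on $\te_y$ and $\te_t$ in Lemma~\ref{L1} give $\|\te(s)-\te(s')\|_{L^\infty}\le C|s-s'|^{1/4}$. So some $\omega$ is admissible. We claim that if $\omega$ is admissible, then so is
\begin{equation}\label{impr}
\tfrac12\omega(\ve)+(2R+P(R))\ve .
\end{equation}
Iterating, $(4R+2P(R))\ve$ is admissible, and the lemma follows.

\emph{Step 1. Second differences.} Fix $0<\ve\le1/2$, and let $t_\pm=(1\pm\ve)t$, with $t_+\le T$. Put $F(t)=2Z(t)-Z(t_+)-Z(t_-)$. The affine terms in \eqref{Z} cancel, so
\[
F_{yy}=V(t_+)+V(t_-)-2V(t).
\]
Let $y$ maximize $F(\cdot,t)$, and write $\te,\te_\pm$ for the values at $(y,t),(y,t_\pm)$. We claim that $\te\le\sqrt{\te_+\te_-}$. Otherwise $\te>0$ and $2\beta(\te)<\beta(\te_+)+\beta(\te_-)$, where $\beta(0)=\infty$. By \eqref{V} and continuity, this contradicts (a). Consequently
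\[
2\te-(1+\ve)\te_+-(1-\ve)\te_-\le2\te\big(1-\sqrt{1-\ve^2}\big)\le2R\ve^2 .
\]
Since $I$ is nondecreasing in time and $\omega$ is admissible,
\begin{align*}
2I(t)-(1+\ve)I(t_+)-(1-\ve)I(t_-)&\le\int_{t_-}^t\big(P(\tau)-P(\tau+\ve t)\big)d\tau\\
&\le\ve tB\,\omega(2\ve)\le2BT\ve\,\omega(\ve).
\end{align*}
The sum of the two left sides is $F_t(y,t)$. By (b), with $h=\ve t$,
\begin{equation}\label{semi}
2Z(t)-Z(t+h)-Z(t-h)\le h\,\tilde\omega(h/t),\qquad\tilde\omega(\ve):=2R\ve+2BT\omega(\ve).
\end{equation}
This holds at every $y$, whenever $0<h\le t/2$ and $t+h\le T$.

\emph{Step 2. First differences.} Let $s<s'\le\min\{2s,T\}$, and put $\ve=(s'-s)/s$ and $h_j=2^{-j}(s'-s)$. The quotients $q_j=(Z(s+h_j)-Z(s))/h_j$ converge to $\Theta(s)$. By \eqref{semi} at $t=s+h_j$,
\[
q_j-q_{j-1}\le\tfrac12\tilde\omega(2^{-j}\ve)\qquad(j\ge1).
\]
Summing over $j$ bounds $\Theta(s)-q_0$. Backward quotients at $s'$ give the same bound for $q_0-\Theta(s')$. As $\sum_{j\ge1}2^{-j/4}<6$,
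\[
\Theta(s)-\Theta(s')\le\sum_{j\ge1}\tilde\omega(2^{-j}\ve)\le2R\ve+12BT\omega(\ve)\le2R\ve+\tfrac12\omega(\ve).
\]
Adding $I(s')-I(s)\le P(R)\ve$, we see that $\te(s)-\te(s')$ is bounded by \eqref{impr}. For $\ve>1$ this bound is trivial, because $\te\le R$.
\end{proof}

The lemma gives $|d\te|\le d\te+2A\,d\tau/\tau$ for the Stieltjes measure of $\te(y,\cdot)$. Hence
\begin{equation}\label{BV}
\int_0^t\tau\,|d\te(y,\tau)|\le(R+2A)t\quad\text{for all $y$ and }t\le T .
\end{equation}

\subsection{Proof of Theorem~\ref{T4}}

Existence is part of Theorem~\ref{T1}. Consider two entropy weak solutions with the same data, and set
\[
F=Z_1-Z_2,\qquad N(t)=\sup_{\tau\le t}\|I_1(\tau)-I_2(\tau)\|_{L^\infty}.
\]
By \eqref{Z}, $F_{yy}=V_2-V_1$. At a maximum of $F(\cdot,\tau)$ we have $\te_1\le\te_2$, by \eqref{V} and (a). At such a point $F_t\le I_1-I_2$. Applying (b) to $F$ and to $-F$ gives
\begin{equation}\label{F}
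|F(y,\tau)|\le\tau N(t)\quad\text{for }0\le\tau\le t .
\end{equation}

Write $P(\te_1)-P(\te_2)=b\,(\te_1-\te_2)$, where $b=\int_0^1P'(\lambda\te_1+(1-\lambda)\te_2)\,d\lambda$. Since $k=1$ or $k\ge2$, the function $P'$ is Lipschitz on bounded sets. So $b$ is bounded, and \eqref{BV} for the two solutions gives $\int_0^t\tau|db|\le Ct$ for small $t$, uniformly in $y$. As $\te_1-\te_2=F_t-(I_1-I_2)$, integration by parts in time yields
\[
(I_1-I_2)(t)=b(t)F(t)-\int_0^tF\,db-\int_0^tb\,(I_1-I_2)\,d\tau .
\]
With \eqref{F}, we obtain $N(t)\le CtN(t)$. Thus $N=0$ and $F=0$ for small $t$. By \eqref{Z}, $X_1=X_2$, so the densities and the momenta coincide for small $t$.

Finally, suppose that the solutions coincide on $[0,t_0)$. By continuity they coincide at $t_0$. Their common value there satisfies \eqref{data}, and the argument can be restarted from $t_0$. Hence they coincide for all time.\qed

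\end{document}
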